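\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\init}{\mathrm{in}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}

\title[Instability of Axisymmetric Euler Blow-up]{A Short Proof of the Linear Instability of Axisymmetric Euler Blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Lafleche, Vasseur and Vishik says that an axisymmetric Euler flow which blows up is linearly unstable under axisymmetric perturbations, in $L^p$ with weight $r^{-\sigma}$. We give a short proof, based on the fact that the vorticity provides an explicit solution of the short-wave amplitude equations. It needs no new blow-up criterion, no weighted elliptic theory and no WKB remainder estimate. It shows that the growth factor is unbounded at the blow-up time for all $1\le p\le\infty$ and $-1<\sigma<2$. Two parts of the original statement are obtained only under an extra hypothesis: a limit in place of an upper limit, and the exponents $\sigma\le-1$, which occur when $p>2$. We explain why the original argument does not give them either.
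\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega$ is $\R^3$ or a smooth bounded domain of revolution about the $z$-axis, and $u$ solves the incompressible Euler equations
\begin{equation}\label{eq:Euler}
\partial_t u+u\cdot\nabla u+\nabla P=0,\qquad \divg u=0,\qquad u\cdot n|_{\partial\Omega}=0,\qquad u(0)=u^\init.
\end{equation}
We suppose that $u$ is axisymmetric, so that its cylindrical components $u_r,u_\theta,u_z$ do not depend on $\theta$, and that for some $s>5/2$
\begin{equation}\label{hyp}\tag{H1}
u\in C^0([0,T^*),H^s(\Omega))\cap C^1([0,T^*),H^{s-1}(\Omega)),
\end{equation}
with $T^*$ maximal. Its vorticity is $\omega=\curl u$. The linearization of \eqref{eq:Euler} at $u$ is
\begin{equation}\label{eq:lin}
\partial_t v+u\cdot\nabla v+v\cdot\nabla u+\nabla Q=0,\qquad \divg v=0,\qquad v\cdot n|_{\partial\Omega}=0.
\end{equation}
Each divergence-free datum in $H^1(\Omega)$ tangent to the boundary generates a unique solution $v\in C^0_tH^1\cap C^1_tL^2$ (see \cite{IM}), which is axisymmetric if the datum is. As in \cite{LVV}, set
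\[
\lambda_{p,\sigma}(t):=\sup_v\frac{\|r^{-\sigma}v(t)\|_{L^p(\Omega)}}{\|r^{-\sigma}v(0)\|_{L^p(\Omega)}},
\]
where $v$ ranges over these axisymmetric solutions, with a finite and nonzero denominator. We prove the following.

\begin{theorem}[Instability at the blow-up time]\label{thm}
Let $u$ be an axisymmetric solution of \eqref{eq:Euler} satisfying \eqref{hyp} with $s>5/2$ and $T^*<\infty$. Let $1\le p\le\infty$.
\begin{enumerate}
\item[(i)] If $-1<\sigma<2$, then
\begin{equation}\label{eq:main}
\limsup_{t\to T^*}\lambda_{p,\sigma}(t)=\infty.
\end{equation}
\item[(ii)] If $-1<\sigma<\frac12$ and $N=\max\big(\frac2{1+\sigma},\frac5{1-2\sigma}\big)$, then for all $t<T^*$
\begin{equation}\label{eq:quant}
\|\omega(t)\|_{L^\infty}\le C_{\Omega,\sigma}\,(1+\lambda_{p,\sigma}(t))^N\,\|\omega^\init\|_{L^\infty}.
\end{equation}
In particular, $\lambda_{p,\sigma}(t)\to\infty$ whenever $\|\omega(t)\|_{L^\infty}\to\infty$.
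\item[(iii)] If $\sigma\le-1$, then \eqref{eq:main} holds provided that the distance $r_t$ from a fluid particle to the axis satisfies $r_t\ge c_0r_0$, with $c_0>0$ independent of the particle and of $t<T^*$. This is automatic if $\overline\Omega$ does not meet the axis.
\end{enumerate}
\end{theorem}

Lafleche, Vasseur and Vishik \cite[Theorem 1]{LVV} assume in addition that $ru^\init\in L^\infty\cap L^q$ with $q<6/5$. They state that $\lambda_{p,\sigma}(t)\to\infty$ for $1\le p<\infty$ and $-2/p'<\sigma<2/p$. Theorem~\ref{thm} needs no decay assumption, and part (i) contains their whole range of $\sigma$ when $p\le2$. \emph{It falls short of their literal statement in two respects.} Neither point is established by their proof (we refer throughout to the arXiv version).

First, \eqref{eq:main} is an upper limit. The proof in \cite{LVV} ends with a continuation criterion that is integrated in time, so it too gives only an upper limit. This is also the form of the conclusion in the earlier paper \cite{VV}. We do not know whether the limit always exists.

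Second, when $p>2$ we reach $-2/p'<\sigma\le-1$ only under the proviso in (iii). The last step in the proof of \cite[Proposition 2]{LVV} bounds an amplitude weighted by $r_0^{-\sigma}$ by a supremum of amplitudes weighted by $r_T^{-\sigma}$. A power of $r_T/r_0$ is lost there, and the step is justified as written only for $\sigma=0$. We control this ratio for $-1<\sigma<2$. Remark~\ref{rmk:sharp} shows why $\sigma=-1$ is a threshold for the method.

The proof in \cite{LVV} is the only one we know for general axisymmetric blow-up. It adapts the strategy of Vasseur and Vishik \cite{VV}, who compare the vorticity with the amplitudes of the short waves studied in \cite{FV,LH,V}. Shao, Wei and Zhang \cite{SWZ1} carried that strategy over to the Boussinesq system, and Chen and Hou \cite{CH} to particular $C^{1,\alpha}$ singular solutions. We follow it too, with two simplifications.
\begin{itemize}
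\item In \cite{LVV} the amplitudes control only $\omega_r$ and $\omega_z$, and a new blow-up criterion is needed for these components. We observe that the vorticity itself gives a solution of the amplitude equations. This controls $\omega_\theta$ as well, and the new criterion becomes unnecessary.
\item In \cite{LVV} an approximate solution is compared with an exact one, using elliptic estimates with Muckenhoupt weights. We obtain the amplitude as a weak limit of exact solutions. Only $L^2$ bounds and $u\in C^1$ are used, and lower semicontinuity handles all $p$ and $\sigma$ at once.
\end{itemize}

Apart from the existence theory recalled above, the one result we quote is the Beale--Kato--Majda criterion, in the form also used in \cite{LVV}: under \eqref{hyp},
\begin{equation}\label{eq:BKM}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|\omega(t)\|_{L^\infty}\dd t=\infty.
\end{equation}
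See \cite{BKM} for $\R^3$, \cite{F,SY} for bounded domains, and \cite{KP} for the commutator estimates that allow non-integer $s$.

\section{Set up of the method}

We work in the meridian section $\tilde\Omega\subset\{(r,z):r>0\}$ of $\Omega$, and write $\tilde f=(f_r,f_z)$ for an axisymmetric field $f$. Recall that $|u_r|/r$ and $|u_\theta|/r$ are bounded by $|\nabla u|$. The flow of $\tilde u$,
\[
X_t:\ a=(r_0,z_0)\longmapsto(r_t,z_t),
\]
is therefore a $C^1$ diffeomorphism of $\tilde\Omega$, and it preserves $r\dd r\dd z$. Put
\[
F:=DX_t(a),\qquad \kappa:=r_t/r_0,\qquad\text{so that}\qquad \det F=1/\kappa.
\]
We write $|F|$ for the operator norm. In formulas along a trajectory, fields are evaluated at $(t,X_t(a))$ and initial data at $a$. The $\theta$-component of \eqref{eq:Euler} and the vorticity equation give the classical identities
\begin{equation}\label{eq:classical}
ru_\theta=r_0u_\theta^\init,\qquad \tilde\omega=F\tilde\omega^\init,\qquad
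\frac{\mathrm d}{\mathrm dt}\Big(\frac{\omega_\theta}{\kappa}\Big)=-\frac{2u_\theta}{r\kappa}\,\omega_r.
\end{equation}

Given $a\in\tilde\Omega$ and a unit vector $\tau\in\R^2$, let
\[
Y:=F\tau,\qquad c:=\frac{\tau\cdot\nabla(ru_\theta^\init)}{r_0}=\tau_r\,\omega_z^\init-\tau_z\,\omega_r^\init,
\]
and consider the linear system
\begin{equation}\label{eq:ODE}
\dot g=-\frac{c}{|Y|^2}\,w,\qquad \dot w=\frac{2u_\theta}{r\kappa}\,Y_r\,g.
\end{equation}
This is the amplitude equation of \cite{FV,LH} for an axisymmetric wave with crests tangent to $Y$ and amplitude $(g/\kappa)\,e_\theta+w\,Y/|Y|^2$. Essentially the same $2\times2$ form appears in the recent blow-up constructions \cite{SWZ2,BCH}. Let $\beta=\beta_\sigma(t)$ be the least constant such that
\begin{equation}\label{eq:beta}
\Big(\frac{g^2}{\kappa^2}+\frac{w^2}{|Y|^2}\Big)^{1/2}\le\beta\,\kappa^\sigma\,\big(g(0)^2+w(0)^2\big)^{1/2}
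\end{equation}
holds at time $t$ for all $a$, all $\tau$ and all real solutions of \eqref{eq:ODE}. By Gronwall's lemma, $\beta_\sigma$ is bounded on $[0,T]$ for each $T<T^*$. Let $G$ and $W$ be the first and second rows of the fundamental matrix of \eqref{eq:ODE}, which is the identity at $t=0$. Then \eqref{eq:beta} gives
\begin{equation}\label{eq:rows}
|G|\le\beta\kappa^{1+\sigma},\qquad |W|\le\beta\kappa^\sigma|Y|.
\end{equation}

In the three propositions below, $u$ is as in Theorem~\ref{thm}. The first one bounds the whole vorticity in terms of $\beta$ and $\kappa$.

\begin{prop}\label{prop:omega}
For all $\sigma\in\R$, $t<T^*$ and $a\in\tilde\Omega$,
\begin{align}
|F|&\le\beta\kappa^{\sigma-1}\max_\tau|G|\le\beta^2\kappa^{2\sigma},\label{eq:F}\\
1&\le\beta\kappa^{1+\sigma},\label{eq:lower}\\
|\omega|&\le\beta^3\kappa^{1+3\sigma}|\omega^\init|.\label{eq:omega}
\end{align}
\end{prop}

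The second one links \eqref{eq:ODE} to the linearized equation.

\begin{prop}\label{prop:beta}
For all $1\le p\le\infty$, $\sigma\in\R$ and $T<T^*$, we have $\beta_\sigma(T)\le2\lambda_{p,\sigma}(T)$.
\end{prop}

The third one bounds $\kappa$ from above.

\begin{prop}\label{prop:kappa}
If $\sigma<\frac12$, then $\kappa\le C_{\Omega,\sigma}(1+\beta)^{2/(1-2\sigma)}$. If $\frac12\le\sigma<2$ and $\beta_\sigma$ is bounded on $[0,T^*)$, then $\kappa$ is bounded on $[0,T^*)\times\tilde\Omega$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
If \eqref{eq:main} fails, then $\beta_\sigma$ is bounded on $[0,T^*)$ by Proposition~\ref{prop:beta}. The factor $\kappa^{1+3\sigma}$ is then bounded as well. This follows from Proposition~\ref{prop:kappa} if $-\frac13\le\sigma<2$, from \eqref{eq:lower} if $-1<\sigma\le-\frac13$, and from the hypothesis in case (iii). By \eqref{eq:omega} the vorticity is bounded, which contradicts \eqref{eq:BKM}. This proves (i) and (iii).

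For (ii), insert the same bounds on $\kappa$ in \eqref{eq:omega} at a fixed time. The resulting power of $1+\beta$ is
\[
3-\frac{1+3\sigma}{1+\sigma}=\frac2{1+\sigma}\quad\text{if }\sigma\le-\tfrac13,
\qquad
3+\frac{2(1+3\sigma)}{1-2\sigma}=\frac5{1-2\sigma}\quad\text{if }\sigma\ge-\tfrac13,
\]
and Proposition~\ref{prop:beta} gives \eqref{eq:quant}.
\end{proof}

\begin{remark}
Suppose that $|\omega|\to\infty$ along a trajectory that converges to a point off the axis. Then \eqref{eq:omega} and Proposition~\ref{prop:beta} give the true limit $\lambda_{p,\sigma}(t)\to\infty$ for all $p$ and all real $\sigma$. This is the behavior of the solutions in \cite[Theorem 1.1]{SWZ2}.
\end{remark}

\begin{remark}\label{rmk:sharp}
The field $u=(1-t)^{-1}(-\frac r2e_r+re_\theta+ze_z)$ solves the Euler equations, with $\kappa=(1-t)^{1/2}$, $F=\operatorname{diag}(\kappa,\kappa^{-2})$ and $\omega=2(1-t)^{-1}e_z$. If $E=g^2/\kappa^2+w^2/|Y|^2$, the terms in $gw$ cancel in $\dot E$, which leaves $\dot E\le E/(1-t)$. Hence $\beta_\sigma(t)\le(1-t)^{-(1+\sigma)/2}$. For $\sigma\le-1$ this is bounded, although the vorticity blows up. The flow has infinite energy, so it is not a counterexample to the statement in \cite{LVV}. It does show that no argument along a single trajectory can bound $\omega$ by $\beta_\sigma$ when $\sigma\le-1$.
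\end{remark}

\section{Distance to the axis}

Here we deduce Proposition~\ref{prop:kappa} from Proposition~\ref{prop:omega}. The axis is invariant under the flow, so a bound on $F$ can be integrated into a bound on $r_t$.

\begin{lem}\label{lem:axis}
There is $\delta_0\in(0,\infty]$, depending only on $\Omega$ and infinite if $\Omega=\R^3$, with the following property. Let $\delta\le\delta_0$ and $\mu<1$. If, at some time $t<T^*$, we have $|F|\le K\kappa^\mu$ on $\{r_0<\delta\}$, then $\kappa^{1-\mu}\le2K$ on this set.
\end{lem}

\begin{proof}
For suitable $\delta_0$, each $a$ with $r_0<\delta_0$ is the endpoint of a curve $\rho\mapsto(\rho,h(\rho))\in\tilde\Omega$, $0<\rho\le r_0$, with $|h'|\le1$. In $\R^3$, take $h$ constant. If $\Omega$ is bounded, its boundary is orthogonal to the axis wherever they meet. For small $\delta_0$, the set $\tilde\Omega\cap\{r<\delta_0\}$ is thus a finite, possibly empty, union of regions between two graphs of slope at most $1$. Take for $h$ a convex combination of the two.

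Along this curve $r_t\to0$ as $\rho\to0$, and
\[
\frac{\mathrm d}{\mathrm d\rho}\,r_t^{1-\mu}\le2(1-\mu)\,r_t^{-\mu}\,K\Big(\frac{r_t}\rho\Big)^\mu=2K\frac{\mathrm d}{\mathrm d\rho}\,\rho^{1-\mu}.
\]
Integrate over $(0,r_0]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa} for $\sigma<\frac12$]
By \eqref{eq:F} and Lemma~\ref{lem:axis} with $\mu=2\sigma$, we have $\kappa^{1-2\sigma}\le2\beta^2$ for $r_0<\delta_0$. If $r_0\ge\delta_0$, then $\Omega$ is bounded and $\kappa\le\delta_0^{-1}\sup_\Omega r$.
\end{proof}

The rest of this section is needed only for $\sigma\ge\frac12$. We bound $G$ near the axis, so that the first inequality in \eqref{eq:F} lets us take $\mu=\sigma-1$.

\begin{proof}[Proof of Proposition~\ref{prop:kappa} for $\frac12\le\sigma<2$]
Let $M\ge1$ be a bound for $\beta_\sigma$. Define
\[
K=(2M)^{1/(2-\sigma)},\qquad A=MK^{1+\sigma}+1,\qquad L=(4MA)^{1/(2-\sigma)}>K,
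\]
and choose $t_0<T^*$ with $\|\omega^\init\|_{L^\infty}M^3L^{1+3\sigma}(T^*-t_0)\le1$.

\emph{Step 1: near the axis, up to time $t_0$.} On $[0,t_0]\times\overline\Omega$ the matrix $\nabla u$ is uniformly continuous and trace-free. On the axis it commutes with the rotations about $e_z$. Hence
\[
\partial_z\tilde u=-2\,\frac{u_r}r\,e_z+o(1)\qquad\text{uniformly as }r\to0.
\]
So $\kappa^{-2}e_z$ solves $\dot Y=(D\tilde u)Y$ up to an error $o(1)$ as $r_0\to0$. For $\tau=e_z$, Gronwall's lemma gives $Y=\kappa^{-2}e_z+o(1)$, uniformly in $z_0$ and $t\le t_0$. In particular $Y_r=o(1)$, and \eqref{eq:ODE} gives $W=(0,1)+o(1)$. Now \eqref{eq:rows} yields $1\le M\kappa^{\sigma-2}+o(1)$. We can therefore fix $\delta\in(0,\delta_0)$ such that $\kappa\le K$ for $r_0<\delta$ and $t\le t_0$.

\emph{Step 2: near the axis, after time $t_0$.} Since $1/|Y|\le|F^{-1}|=\kappa|F|$, it follows from \eqref{eq:ODE}, \eqref{eq:rows} and \eqref{eq:F} that
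\[
|\dot G|=\frac{|c|\,|W|}{|Y|^2}\le\|\omega^\init\|_{L^\infty}M^3\kappa^{1+3\sigma}.
\]
On $\{r_0<\delta\}$ we have $|G(t_0)|\le MK^{1+\sigma}$ for every $\tau$. As long as $\kappa\le L$ on this set, the choice of $t_0$ thus gives $|G|\le A$ there. Then $|F|\le MA\kappa^{\sigma-1}$ by \eqref{eq:F}, and Lemma~\ref{lem:axis} improves the bound on $\kappa$ to
\[
\kappa^{2-\sigma}\le2MA=\tfrac12L^{2-\sigma}.
\]
The supremum of $\kappa$ over $\{r_0<\delta\}$ is continuous in time, because $|\dot\kappa|\le\|\nabla u\|_{L^\infty}\kappa$. Therefore $\kappa\le L$ on this set for all $t<T^*$. If $\Omega$ is bounded, the proof is complete.

\emph{Step 3: away from the axis, when $\Omega=\R^3$.} Let $k(t)\ge1$ be the supremum of $\kappa$ over $[0,t]\times\tilde\Omega$. Below, $C$ does not depend on $t<T^*$. By \eqref{eq:lower}, $\kappa$ is bounded below. Since $\sigma<2$, we get from \eqref{eq:classical} and \eqref{eq:F}
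\[
\Big|\frac{\mathrm d}{\mathrm dt}\Big(\frac{\omega_\theta}\kappa\Big)\Big|
=\frac{2|u_\theta^\init|}{r_0}\,\frac{|\omega_r|}{\kappa^3}\le C\kappa^{2\sigma-3}\le C\kappa.
\]
Thus $\|\omega_\theta(t)\|_{L^\infty}\le Ck(t)^2$.

We interpolate this with the conserved energy, as is done for flows without swirl in \cite{LJ}. The field $U=u_re_r+u_ze_z$ is divergence-free, with curl $\omega_\theta e_\theta$. Let $B\subset\R^3$ be the ball of center $x$ and radius $\eta\le1$. The local Biot--Savart formula reads
\[
U(x)=\frac1{|B|}\int_BU+\int_{|y|<\eta}\Big(1-\frac{|y|^3}{\eta^3}\Big)\frac{\curl U(x-y)\times y}{4\pi|y|^3}\dd y.
\]
If $r(x)\ge1$, then $B$ has at least $1/(C\eta)$ disjoint rotated copies, so $\int_B|U|^2\le C\eta\|u^\init\|_{L^2}^2$. Hence $|U(x)|\le C\eta^{-1}+C\eta k^2$. The choice $\eta=1/k$ gives $|u_r|\le Ck$ on $\{r\ge1\}$, and so $r_t\le r_0+1+C\int_0^tk$ for every particle. Using this for $r_0\ge\delta$ and Step 2 for $r_0<\delta$, we find
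\[
k(t)\le L+1+\frac1\delta\Big(1+C\int_0^tk\Big).
\]
By Gronwall's lemma, $k$ is bounded on $[0,T^*)$.
\end{proof}

\section{Proof of the linear instability}

\subsection{The vorticity as an amplitude}

The determinant argument for \eqref{eq:F} comes from \cite{VV}, and the choice of $\tau$ leading to \eqref{eq:lower} comes from \cite{LVV}. What we add is the explicit solution \eqref{eq:special}. It is related to the conservation of the scalar product of vorticity and amplitude noted in \cite{VV}.

\begin{proof}[Proof of Proposition~\ref{prop:omega}]
The system \eqref{eq:ODE} is trace-free, so its fundamental matrix has determinant $1$. By \eqref{eq:rows},
\[
1\le|G|\,|W|\le\beta\kappa^\sigma|Y|\,|G|.
\]
Choose $\tau$ to minimize $|F\tau|$ at the given time. Since $\det F=1/\kappa$, we then have $|Y|=1/(\kappa|F|)$. This gives the first inequality in \eqref{eq:F}, and \eqref{eq:rows} gives the second.

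Next choose $\tau$ with $\tilde\omega^\init=|\tilde\omega^\init|\,\tau$; any $\tau$ will do if $\tilde\omega^\init=0$. Then $c=0$, so $G=(1,0)$ at all times, and \eqref{eq:rows} gives \eqref{eq:lower}. Moreover $\tilde\omega=|\tilde\omega^\init|\,Y$. Comparing \eqref{eq:classical} with \eqref{eq:ODE}, we see that
\begin{equation}\label{eq:special}
g=|\tilde\omega^\init|,\qquad w=-\omega_\theta/\kappa
\end{equation}
solves \eqref{eq:ODE}. For this solution, \eqref{eq:beta} becomes
\[
\frac{|\omega|}{\kappa|Y|}\le\beta\kappa^\sigma|\omega^\init|.
\]
Since $|Y|\le|F|\le\beta^2\kappa^{2\sigma}$, this proves \eqref{eq:omega}.
\end{proof}

\subsection{The amplitude as a weak limit}

We start from oscillating data as in \cite{VV,LVV,CH}. We then remove the oscillation from the exact solution and pass to the weak limit, in the manner of two-scale convergence \cite{A}.

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
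We may assume that $T>0$ and $\lambda_{p,\sigma}(T)<\infty$.

\emph{Step 1: bounds in $L^2$.} On $[0,T]$, every solution of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:L2}
\|v(t)\|_{L^2}+\|\nabla Q(t)\|_{L^2}\le C_T\|v(0)\|_{L^2}.
\end{equation}
For $v$ this is the energy estimate. For $Q$, let $\chi\in C_c^\infty(\R^3)$. The fields $u$ and $v$ are divergence-free and tangent to $\partial\Omega$, so $\int_\Omega(u\cdot\nabla v)\cdot\nabla\chi$ and $\int_\Omega(v\cdot\nabla u)\cdot\nabla\chi$ both equal $-\int_\Omega\nabla^2\chi(u,v)$. Testing \eqref{eq:lin} with $\nabla\chi$ therefore gives
\[
\int_\Omega\nabla Q\cdot\nabla\chi=-2\int_\Omega(v\cdot\nabla u)\cdot\nabla\chi.
\]
Letting $\nabla\chi\to\nabla Q$ in $L^2(\Omega)$, we get $\|\nabla Q\|_{L^2}\le2\|\nabla u\|_{L^\infty}\|v\|_{L^2}$.

\emph{Step 2: the weak limit.} Fix unit vectors $\tau$ and $(g_0,w_0)$ in $\R^2$, and a real function $\varphi\in C_c^\infty(\tilde\Omega)$. Write $y^\perp=(-y_z,y_r)$ and choose $\xi$ with $\xi^\perp=\tau$. With $\tilde x=(r,z)$, let $(v^\eps,Q^\eps)$ be the complex axisymmetric solution of \eqref{eq:lin} with data
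\begin{align*}
v^\eps_\theta(0)&=g_0\,\varphi\,e^{i\xi\cdot\tilde x/\eps},\\
\tilde v^\eps(0)&=-\frac{i\eps w_0}r\,\nabla^\perp\big(r\varphi\,e^{i\xi\cdot\tilde x/\eps}\big)=w_0\,\varphi\,\tau\,e^{i\xi\cdot\tilde x/\eps}+O(\eps).
\end{align*}
These data are smooth, compactly supported and divergence-free. In cylindrical components, put
\[
b^\eps(t,a)=e^{-i\xi\cdot a/\eps}\,v^\eps(t,X_t(a)),\qquad
\pi^\eps(t,a)=e^{-i\xi\cdot a/\eps}\,(\nabla Q^\eps)(t,X_t(a)).
\]
An axisymmetric gradient has no $\theta$-component, so \eqref{eq:lin} says that $(b^\eps,\pi^\eps)$ solves
\begin{equation}\label{eq:b}
\partial_t\tilde b+(D\tilde u)\tilde b+\pi=\frac{2u_\theta}r\,b_\theta\,e_r,\qquad
\partial_t(rb_\theta)+\tilde b\cdot\nabla(ru_\theta)=0.
\end{equation}
The coefficients do not depend on $\eps$, and they are bounded once the second equation is divided by $r$.

Let $H=L^2(\tilde\Omega,r_0\dd a)$. By \eqref{eq:L2} and \eqref{eq:b}, $\pi^\eps$ is bounded in $L^2(0,T;H)$ and $b^\eps$ is bounded in $H^1(0,T;H)$. Along a sequence $\eps\to0$, they converge weakly in these spaces to a solution $(b,\pi)$ of \eqref{eq:b}. In particular $b^\eps(t)\rightharpoonup b(t)$ in $H$ for every $t\in[0,T]$, and $b(0)=\varphi\,(g_0e_\theta+w_0\tau)$.

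\emph{Step 3: identification of the limit.} For $\chi\in C_c^\infty((0,T)\times\tilde\Omega)$, define the compactly supported $C^1$ function $\psi$ by $\psi(t,X_t(a))=i\eps\chi(t,a)e^{-i\xi\cdot a/\eps}$. Then
\[
(\nabla\psi)(t,X_t(a))=e^{-i\xi\cdot a/\eps}\big(\chi\,F^{-\top}\xi+O(\eps)\big).
\]
Since $v^\eps$ is divergence-free and $\nabla Q^\eps$ is a gradient,
\[
\int\tilde v^\eps\cdot\nabla\psi\;r\dd r\dd z\dd t=0,\qquad
\int\nabla Q^\eps\cdot\nabla^\perp\psi\dd r\dd z\dd t=0.
\]
Change variables to $a$ and let $\eps\to0$. As $\chi$ is arbitrary, $\tilde b\cdot F^{-\top}\xi=0$ and $\pi\cdot(F^{-\top}\xi)^\perp=0$ almost everywhere. But $Y\cdot F^{-\top}\xi=\tau\cdot\xi=0$. So $\tilde b$ is parallel to $Y$, and $\pi\cdot Y=0$.

Write $b_\theta=g/\kappa$ and $\tilde b=wY/|Y|^2$. From $\dot Y=(D\tilde u)Y$ and \eqref{eq:b},
\[
\dot w=\partial_t(\tilde b\cdot Y)=\tilde b\cdot(D\tilde u)Y-Y\cdot(D\tilde u)\tilde b+\frac{2u_\theta}r\,b_\theta Y_r=\frac{2u_\theta}{r\kappa}\,Y_r\,g.
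\]
Differentiating the first identity of \eqref{eq:classical} in the direction $\tau$ gives $Y\cdot\nabla(ru_\theta)=r_0c$. The second equation of \eqref{eq:b} is therefore $\dot g=-cw/|Y|^2$. Thus, for almost every $a$, the pair $(g,w)$ solves \eqref{eq:ODE} with data $\varphi(a)(g_0,w_0)$. It follows that
\[
|b(T,a)|=|\varphi(a)|\,m(a),
\]
where $m(a)$ is the left side of \eqref{eq:beta} at time $T$ for the data $(g_0,w_0)$. The function $m$ is continuous and does not depend on $\varphi$.

\emph{Step 4: conclusion.} Apply the definition of $\lambda_{p,\sigma}$ to the real and imaginary parts of $v^\eps$. With norms taken in $L^p(\tilde\Omega,r_0\dd a)$, this gives
\[
\|r_T^{-\sigma}b^\eps(T)\|_p\le2\lambda_{p,\sigma}(T)\big(\|r_0^{-\sigma}\varphi\|_p+O(\eps)\big).
\]
The functional $f\mapsto\|r_T^{-\sigma}f\|_p$ is convex, and it is lower semicontinuous on $H$ by Fatou's lemma. Hence it is weakly lower semicontinuous, and
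\[
\|\kappa^{-\sigma}m\;r_0^{-\sigma}\varphi\|_p\le2\lambda_{p,\sigma}(T)\,\|r_0^{-\sigma}\varphi\|_p.
\]
Since $\varphi$ is arbitrary and $\kappa^{-\sigma}m$ is continuous, $m\le2\lambda_{p,\sigma}(T)\,\kappa^\sigma$ everywhere. As $\tau$ and $(g_0,w_0)$ were arbitrary, $\beta_\sigma(T)\le2\lambda_{p,\sigma}(T)$.
\end{proof}

\end{document}
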